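\documentclass[10pt]{amsart}
\usepackage[margin=2cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\TrPic}{TrPic}
\newcommand{\Z}{\mathbb Z}
\newcommand{\D}{\mathfrak D}
\newcommand{\kk}{\mathrm{k}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ve}{\varepsilon}

\begin{document}
\title{A short proof that twists along an ADE-configuration of spherical objects act faithfully}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof, uniform in $\omega\neq 1$, of the theorem of Nordskova and Volkov that the twists along an ADE-configuration of $\omega$-spherical objects in an enhanced triangulated category generate a faithful action of the Artin group.
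\end{abstract}

\maketitle

\section{Introduction}

P.~Seidel and R.~Thomas \cite{ST} attached to each spherical object of a triangulated category an autoequivalence, its spherical twist. When $\omega$-spherical objects are arranged along a simply-laced Dynkin diagram $\Gamma$, their twists define an action of the Artin group $B_\Gamma$. One needs to know that this action is faithful in order to describe spaces of stability conditions and derived Picard groups.

For $\Gamma=A_n$ and $\omega\ge2$ faithfulness was proved in \cite{ST}, building on \cite{KS}. C.~Brav and H.~Thomas \cite{BT} treated all $\Gamma$ for $\omega=2$. Their proof was simplified for Kleinian singularities by Y.~Hirano and M.~Wemyss \cite{HW}, and other proofs for graded zigzag algebras are due to A.~Licata and H.~Queffelec \cite{LQ}. Y.~Qiu and J.~Woolf \cite{QW} dealt with Ginzburg algebras for $\omega\ge2$. The general statement was obtained by A.~Nordskova and Y.~Volkov \cite{NV}:

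\bigskip

{\bf Theorem 1.} {\it Suppose that $\omega$-spherical objects $P_i$ of an enhanced triangulated category $\D$ form a $\Gamma$-configuration, where $\Gamma$ is a Dynkin diagram of type $A$, $D$ or $E$ and $\omega$ is any integer other than $1$. Then the twists along the $P_i$ define a faithful action of $B_\Gamma$ on $\D$.}

\bigskip

To our knowledge, the proof in \cite{NV} is the only one available in this generality. It treats $\omega\ge2$ and $\omega\le0$ separately. The second case takes four sections, which develop a theory of two-term objects, a factorization process, and a calculus of mesh relations on $\Z\Gamma$. The proof below needs none of these tools and is the same for all $\Gamma$ and all $\omega\ne1$. It uses neither normal forms of braids nor formality. The enhancement serves only to define the action, and all we need to know about $B_\Gamma$ is that its elements are fractions of positive braids.

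Like \cite{BT} and \cite{NV}, we read off a first letter of a positive braid $\alpha$ from the objects $t_\alpha P_k$. Those papers inspect the extreme degrees of these objects. The trouble is that a degree may stop being extreme when letters are removed from $\alpha$, so we inspect all degrees at once. To an object $X$ we attach a set of vertices $I(X)$. Informally, $j\in I(X)$ if a shift of $P_j$ is a non-split quotient of the minimal complex of $X$. These sets obey three rules:
$$I(P_k)=\varnothing,\qquad j\in I(t_iX)\Rightarrow j\in I(X)\ \ (i\ne j),\qquad j\in I(t_it_jX)\Rightarrow i\in I(X)\ \ (i,j\text{ adjacent}).$$
It follows at once that $s_j$ divides $\alpha$ on the left whenever $j\in I(t_\alpha P_k)$.

Several ingredients are borrowed. The reduction to positive braids is from \cite{BT}. The induction that proves our key lemma follows the one used for $\omega=2$ in \cite[Section 4]{NV}. Our extreme elements are a variant of the long morphisms of \cite{NV}, and the second rule is an analogue of \cite[Lemma 2(2)]{NV} with no restriction on the degree. The sets $I(X)$ are close in spirit to the anchors of L.~T.~Jensen \cite{Je}. The functors $F_j$ used to define them are built by J.~Rickard's method of killing morphisms by successive cones \cite{Ri} (see also \cite{KN}). Our contribution is the definition of $I(X)$ through these functors, and the third rule.

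Section 2 fixes the notation. In Section 3 we state a lemma on the functors $F_j$ and the key lemma, and deduce the theorem. The two lemmas are proved in Sections 4 and 5. Section 6 recalls the consequence for derived Picard groups.

\section{Preliminaries}

Let $\D$ be an enhanced triangulated category, linear over a field $\kk$, and put $\Hom^*(X,Y)=\bigoplus_{n\in\Z}\Hom(X,Y[n])$. By a {\it cohomological functor} we mean a contravariant linear functor $G$ from $\D$ to vector spaces that takes triangles to exact sequences. For $g\in G(Y)$ and $u\colon X\to Y$ we write $g\cdot u$ for $G(u)(g)\in G(X)$.

Let $\Gamma$ be a Dynkin diagram of type $A$, $D$ or $E$ with vertex set $\Gamma_0$. We write $i\sim j$ if $i$ and $j$ are adjacent.

\begin{definition}(Seidel, Thomas \cite{ST}) An object $P$ is {\it $\omega$-spherical} if the following hold for all $X\in\D$:
\begin{enumerate}
\item[(i)] $\Hom^*(X,P)$ is finite-dimensional;
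\item[(ii)] the graded algebra $\Hom^*(P,P)$ is isomorphic to $\kk[x]/(x^2)$ with $x$ of degree $\omega$;
\item[(iii)] composition is a perfect pairing $\Hom^*(P,X)\times\Hom^*(X,P)\to\Hom^*(P,P)/\kk\,\id_P$.
\end{enumerate}
A family $\{P_i\}_{i\in\Gamma_0}$ of such objects is a {\it $\Gamma$-configuration} if, for $i\neq j$, the dimension of $\Hom^*(P_i,P_j)$ is $1$ when $i\sim j$ and $0$ otherwise. The {\it twist} $t_i$ along $P_i$ is defined by the triangle
\begin{equation}\label{twist}
P_i\otimes\Hom^*(P_i,X)\xrightarrow{\ ev\ }X\xrightarrow{\ \eta\ }t_iX.
\end{equation}
\end{definition}

\begin{definition}
The group $B_\Gamma$ and the monoid $B_\Gamma^+$ have generators $s_i$ ($i\in\Gamma_0$) and relations $s_is_js_i=s_js_is_j$ for $i\sim j$, and $s_is_j=s_js_i$ for all other pairs. For $\alpha\in B_\Gamma^+$, we denote its length by $l(\alpha)$ and write $s_j\preceq\alpha$ if $\alpha\in s_jB_\Gamma^+$.
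\end{definition}

Fix $\omega\ne1$ and a $\Gamma$-configuration. Colour the tree $\Gamma$ in two colours so that adjacent vertices differ, and put $d_i=\lfloor\omega/2\rfloor$ or $d_i=\lceil\omega/2\rceil$ according to the colour of $i$. If $i\sim j$, then $d_i+d_j=\omega$, and by (iii) the degrees of $\Hom^*(P_i,P_j)$ and $\Hom^*(P_j,P_i)$ also add up to $\omega$. Shifting $P_i$ does not change $t_i$. So, as in \cite{NV}, we may assume that $\Hom^*(P_i,P_j)$ lies in degree $d_i$ whenever $i\sim j$.

We will use the following standard facts. For the first three see \cite{ST}, and for the last one \cite{BS} or \cite{De}.

\begin{enumerate}
\item[(T1)] The $t_i$ are exact autoequivalences, and $s_i\mapsto t_i$ defines a homomorphism $\alpha\mapsto t_\alpha$ from $B_\Gamma$ to the group $\Aut(\D)$ of isomorphism classes of autoequivalences. This is the action in Theorem 1.
\item[(T2)] We have $t_iP_i\cong P_i[1-\omega]$, and $t_iP_k\cong P_k$ if $k\ne i$ and $k\not\sim i$. For $k\sim i$, \eqref{twist} gives a triangle
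$$P_i[-d_i]\xrightarrow{\ \gamma\ }P_k\longrightarrow t_iP_k\xrightarrow{\ \xi\ }P_i[1-d_i],\qquad \gamma\neq0,\ \xi\ne0.$$
\item[(T3)] If $i\sim j$, then $t_it_jP_i\cong P_j[1-d_j]$.
\item[(B)] Every element of $B_\Gamma$ has the form $\beta^{-1}\alpha$ with $\alpha,\beta\in B_\Gamma^+$.
\end{enumerate}

To check (T3), apply $t_i$ to the triangle for $t_jP_i$. This presents $t_it_jP_i$ as the cone of a nonzero morphism $t_iP_j[-d_j]\to P_i[1-\omega]$. Such a morphism is unique up to a scalar, so its cone is that of $\xi[-d_j]$.

\begin{definition}
Put $\ve=1$ if $\omega\le0$ and $\ve=-1$ if $\omega\ge2$. A {\it cell} is an object $C=P_k[a]$ with $k\in\Gamma_0$ and $a\in\Z$. Its {\it height} is $h(C)=\ve a$.
\end{definition}

Distinct cells are not isomorphic. A spherical object has a local endomorphism algebra, so a split epimorphism from a spherical object to a cell is invertible. The assumption $\omega\ne1$ enters through two properties of heights. Both are immediate, since the numbers $\omega$ and $d_i$ are all $\le0$ when $\ve=1$ and all $\ge1$ when $\ve=-1$.

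\begin{enumerate}
\item[(H1)] If $C\to C'$ is a nonzero morphism of cells, then $h(C)\ge h(C')$. If moreover $\omega\ge2$ and $h(C)=h(C')$, then $C=C'$ and the morphism is a scalar.
\item[(H2)] We have $\ve(1-\omega)>0$, $\ \ve(1-d_i)\ge0$ and $\ve d_i\le0$.
\end{enumerate}

\section{Main result}

We prove the theorem in the following slightly sharper form.

\begin{theorem}\label{main}
If $b\in B_\Gamma$ and $t_bP_k\cong P_k$ for all $k\in\Gamma_0$, then $b=1$. In particular, $B_\Gamma$ acts faithfully on $\D$.
\end{theorem}

\begin{definition}
Let $G$ be a cohomological functor. An element $g\in G(P_j)$ is {\it extreme} if
\begin{enumerate}
\item[(E1)] $G(C)=0$ for every cell $C$ of positive height, and
\item[(E2)] $g\cdot r=0$ for every non-invertible morphism $r$ from a cell to $P_j$.
\end{enumerate}
\end{definition}

Our first lemma provides a universal extreme element.

\begin{lemma}\label{functors}
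For each $j\in\Gamma_0$ there are a cohomological functor $F_j$ and an extreme element $e_j\in F_j(P_j)$ such that:
\begin{enumerate}
\item $F_j(P_j)=\kk e_j\ne0$, and $F_j(C)=0$ for every cell $C\ne P_j$;
\item if $G$ is a cohomological functor, $g\in G(P_j)$ is extreme and $p\colon X\to P_j$ satisfies $g\cdot p\ne0$, then $e_j\cdot p\neq0$.
\end{enumerate}
\end{lemma}

\begin{definition}
For $X\in\D$, let $I(X)$ be the set of $j\in\Gamma_0$ for which there are $m\in\Z$ and $p\colon X[m]\to P_j$ such that $e_j\cdot p\ne0$ and $p$ is not a split epimorphism. This set depends only on $X$ up to isomorphism and shift.
\end{definition}

\begin{remark}
The example to keep in mind is $\omega=0$, with $P_j$ the indecomposable projective modules over a zigzag algebra. On perfect complexes $F_j$ is then $\Hom(-,S_j)$, where $S_j$ is the simple top of $P_j$. For a minimal complex $X$ and a chain map $p\colon X\to P_j$, the condition $e_j\cdot p\ne0$ says that $p$ is surjective.
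\end{remark}

Here is the key lemma.

\begin{lemma}\label{key}
Let $\alpha\in B_\Gamma^+$ and $k\in\Gamma_0$. If $j\in I(t_\alpha P_k)$, then $s_j\preceq\alpha$.
\end{lemma}

Before deducing the theorem, we collect some consequences of Lemma \ref{functors}.

\begin{lemma}\label{tech}\
\begin{enumerate}
\item Let $i\ne j$. Then $F_j(t_iX)\cong F_j(X)$, and $j\in I(t_iX)$ implies $j\in I(X)$.
\item If $C$ is a cell, then $I(C)=\varnothing$.
\item If $i\sim j$, then $j\in I(t_i^{-1}P_j)$.
\item If $X=t_\alpha P_k$ with $\alpha\in B_\Gamma^+$ and $I(X)=\varnothing$, then $X$ is isomorphic to a cell.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The functor $F_j$ vanishes on all shifts of $P_i$. By \eqref{twist} it takes each $\eta[m]\colon X[m]\to t_iX[m]$ to an isomorphism. So if $p\colon t_iX[m]\to P_j$ has $e_j\cdot p\ne0$, then $e_j\cdot(p\circ\eta[m])\ne0$. If $p$ is not a split epimorphism, neither is $p\circ\eta[m]$.

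(2) This is (E2) for $e_j$.

(3) By (T3), $t_i^{-1}P_j\cong t_jP_i[d_j-1]$. Consider $p=\xi[d_j-1]\colon t_jP_i[d_j-1]\to P_j$. Its cone is a shift of $P_i$, so $F_j(p)$ is invertible and $e_j\cdot p\ne0$. It does not split, because $\gamma\ne0$.

(4) The object $X$ is spherical and lies in the triangulated subcategory generated by the cells. Hence $\Hom(C,X)\ne0$ for at least one cell $C$, and by (i) and (iii) for only finitely many. Shift $X$ so that the greatest height of such a cell is $0$.

Put $\Lambda=\bigoplus_iP_i$. Then $\Hom(\Lambda,X)$ is a nonzero module over the finite-dimensional algebra $\End(\Lambda)$, so its socle contains a nonzero $g\colon P_j\to X$ for some $j$. This $g$ is extreme for $G=\Hom(-,X)$. Indeed, (E1) holds by the choice of the shift. By (E1) and (H1) it suffices to check (E2) for non-invertible morphisms $P_i\to P_j$, and these lie in the radical of $\End(\Lambda)$.

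By (iii) applied to the spherical object $X$, there is $p\colon X[-\omega]\to P_j$ with $gp\ne0$. Lemma \ref{functors}(2) gives $e_j\cdot p\ne0$. Since $j\notin I(X)$, the morphism $p$ is a split epimorphism, and so it is invertible.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By (B) it suffices to show that $\alpha,\beta\in B_\Gamma^+$ are equal if $t_\alpha P_k\cong t_\beta P_k$ for all $k$. Take a counterexample with $l(\alpha)+l(\beta)$ minimal. We may assume that $\alpha\ne1$. No generator divides both $\alpha$ and $\beta$ on the left, since removing it would give a smaller counterexample.

By Lemma \ref{key}, the sets $I(t_\alpha P_k)=I(t_\beta P_k)$ are therefore empty. By Lemma \ref{tech}(4), each $t_\alpha P_k$ is isomorphic to a cell. As $t_\alpha$ is an equivalence, it permutes the objects $P_k$ up to shifts.

We claim that $s_i\preceq\alpha$ and $j\sim i$ imply $s_j\preceq\alpha$. Write $\alpha=s_i\alpha_1$, and choose $k,l$ so that $t_\alpha P_k$ is a shift of $P_j$ and $t_\alpha P_l$ is a shift of $P_i$. Then $t_{\alpha_1}P_k$ is a shift of $t_i^{-1}P_j$, so $\alpha_1=s_j\alpha_2$ by Lemmas \ref{tech}(3) and \ref{key}. Next, $t_{\alpha_2}P_l$ is a shift of $t_j^{-1}t_i^{-1}P_i$, hence of $t_j^{-1}P_i$, so $\alpha_2=s_i\alpha_3$ by the same lemmas. Thus $\alpha=s_is_js_i\alpha_3=s_js_is_j\alpha_3$, as claimed. Since $\Gamma$ is connected, every generator divides $\alpha$ on the left. It follows that $\beta=1$.

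Let $\mathcal U$ be the closure under extensions and isomorphisms of the cells of positive height. By (T2) and (H2), every twist maps $\mathcal U$ into itself. Write $\alpha=\alpha's_i$ with $\alpha'\in B_\Gamma^+$. Then
$$P_i\cong t_\alpha P_i\cong t_{\alpha'}(P_i[1-\omega])\in\mathcal U.$$
This is impossible, because $F_i$ vanishes on $\mathcal U$ and $F_i(P_i)\ne0$.
\end{proof}

\section{The proof of Lemma \ref{functors}}

We construct a sequence $P_j=W_0\to W_1\to W_2\to\cdots$. Given $W_n$, define for each cell $C$ a subspace $K_n(C)\subseteq\Hom(C,W_n)$ as follows. The space $K_0(C)$ consists of all non-invertible morphisms $C\to P_j$. For $n\ge1$, put $K_n(C)=\Hom(C,W_n)$ if $h(C)>0$, and $K_n(C)=0$ otherwise. Define $W_{n+1}$ by a triangle
$$Q_n=\bigoplus_C C\otimes K_n(C)\xrightarrow{\ ev\ }W_n\longrightarrow W_{n+1}.$$
By (i) and (iii), $Q_n$ is a finite sum of cells. By (H1), these cells have height $\ge0$, and they have height $\ge1$ if $n\ge1$ or $\omega\ge2$. Put
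$$F_j(X)=\varinjlim_n\Hom(X,W_n),$$
and let $e_j$ be the class of $\id_{P_j}$. The functor $F_j$ is cohomological, since direct limits of vector spaces are exact.

\medskip

(1) For a cell $C$, consider the exact sequence
$$\Hom(C,Q_n)\xrightarrow{\ \lambda\ }\Hom(C,W_n)\xrightarrow{\ \mu\ }\Hom(C,W_{n+1})\longrightarrow\Hom(C[-1],Q_n)\xrightarrow{\ \nu\ }\Hom(C[-1],W_n).$$
The image of $\lambda$ contains $K_n(C)$, so $\mu$ kills $K_n(C)$. This gives (E1) for $F_j$ and, taking $n=0$, (E2) for $e_j$.

Now let $h(C)\le0$. Then the image of $\lambda$ is exactly $K_n(C)$. For $n\geq1$ this holds because $\Hom(C,Q_n)=0$ by (H1). For $n=0$ it holds because a morphism that factors through a non-invertible morphism of cells $C'\to P_j$ is non-invertible.

Moreover, $\nu$ is injective. If $\omega\le0$, then $h(C[-1])<0$, and the source of $\nu$ is zero by (H1). If $\omega\ge2$, then $h(C[-1])\le1$, and (H1) identifies $\nu$ with the inclusion of $K_n(C[-1])$.

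So $\mu$ is surjective with kernel $K_n(C)$, and in particular it is bijective for $n\ge1$. Hence $F_j(C)=\Hom(C,P_j)/K_0(C)$. This space has basis $e_j$ if $C=P_j$, and is zero otherwise.

\medskip

(2) We lift $g_0=g$ to elements $g_n\in G(W_n)$, one step at a time. The obstruction to lifting $g_n$ to $G(W_{n+1})$ is $g_n\cdot ev\in G(Q_n)$. It vanishes by (E2) for $n=0$, and by (E1) for $n\ge1$. If $e_j\cdot p=0$, then the composite $p_n\colon X\to P_j\to W_n$ is zero for some $n$, and so $g\cdot p=g_n\cdot p_n=0$. \qed

\section{The proof of Lemma \ref{key}}

Two of the three rules from the introduction are contained in Lemma \ref{tech}. We now prove the third.

\begin{lemma}\label{braid}
If $i\sim j$ and $j\in I(t_it_jX)$, then $i\in I(X)$.
\end{lemma}

\begin{proof}
Put $\Phi=t_it_j[d_j-1]$, and use (T3) to fix an isomorphism $\varphi\colon\Phi P_i\to P_j$. Consider the cohomological functor $G=F_j\circ\Phi$ and the element $g=e_j\cdot\varphi\in G(P_i)$. For every object $Z$, the map $u\mapsto\varphi\circ\Phi(u)$ is a bijection $\Hom(Z,P_i)\to\Hom(\Phi Z,P_j)$ that preserves and reflects split epimorphisms, and $g\cdot u=e_j\cdot(\varphi\circ\Phi(u))$. Hence
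\begin{equation}\label{transfer}
j\in I(t_it_jZ)\iff g\cdot u\ne0\text{ for some $m$ and some $u\colon Z[m]\to P_i$ that is not a split epimorphism.}
\end{equation}
It is enough to show that $g$ is extreme. For then $g\cdot u\ne0$ implies $e_i\cdot u\ne0$ by Lemma \ref{functors}(2), and \eqref{transfer} with $Z=X$ gives $i\in I(X)$.

By Lemma \ref{tech}(1), (T2) and Lemma \ref{functors}(1),
$$G(P_k[a])\cong F_j\big(t_jP_k[a+d_j-1]\big)\cong
\begin{cases}
F_j(P_j[a])&\text{if }k\sim j,\\
F_j(P_j[a-d_i])&\text{if }k=j,\\
0&\text{otherwise.}
\end{cases}$$
This vanishes unless $a=0$ or $a=d_i$. Since $\ve d_i\le0$, (E1) holds.

A nonzero morphism $P_k[a]\to P_i$ exists only if $k=i$ or $k\sim i$. By \eqref{transfer}, (E2) will follow once we know that $j\notin I(t_it_jP_k)$ for these $k$. If $k=i$, then $t_it_jP_k$ is isomorphic to a cell by (T3), and Lemma \ref{tech}(2) applies. If $k\sim i$, then $k\not\sim j$ because $\Gamma$ has no triangles (possibly $k=j$). So $t_jP_k$ is isomorphic to a cell by (T2), and $j\notin I(t_it_jP_k)$ by parts (2) and (1) of Lemma \ref{tech}.
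\end{proof}

\begin{proof}[Proof of Lemma \ref{key}]
We use induction on $l(\alpha)$. By Lemma \ref{tech}(2), $\alpha\ne1$. Write $\alpha=s_i\alpha_1$; we may assume that $i\ne j$. Lemma \ref{tech}(1) gives $j\in I(t_{\alpha_1}P_k)$, so $\alpha_1=s_j\alpha_2$ by induction. If $i\not\sim j$, then $\alpha=s_js_i\alpha_2$. If $i\sim j$, then Lemma \ref{braid} gives $i\in I(t_{\alpha_2}P_k)$. So $\alpha_2=s_i\alpha_3$ by induction, and $\alpha=s_is_js_i\alpha_3=s_js_is_j\alpha_3$.
\end{proof}

\begin{remark}
Apart from (B), we have used only that $\Gamma$ is a finite tree. So for any finite tree $\Gamma$ and any $\omega\ne1$, an element $\alpha\in B_\Gamma^+$ is determined by the isomorphism classes of the objects $t_\alpha P_k$.
\end{remark}

\section{An application to derived Picard groups}

We close with the application that motivated \cite{NV}. Let $\kk$ be algebraically closed, and let $\Lambda_\Gamma$ be the trivial extension of the path algebra of $\Gamma$ with alternating orientation. Its indecomposable projective modules form a $\Gamma$-configuration of $0$-spherical objects in the bounded derived category of finite-dimensional $\Lambda_\Gamma$-modules. Their twists are given by complexes of bimodules, so they belong to the group $\TrPic(\Lambda_\Gamma)$ of isomorphism classes of standard autoequivalences. The case $\omega=0$ of Theorem \ref{main} thus recovers the following statement.

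\begin{corollary}[{\cite[Section 9]{NV}}]
The assignment $s_i\mapsto t_i$ embeds $B_\Gamma$ in $\TrPic(\Lambda_\Gamma)$.
\end{corollary}

\end{document}
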